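# Two particles on a quantum graph: a short proof by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte and Kerner constructed two-particle Laplacians with singular interactions on compact metric graphs, determined their domains through an $H^2$-regularity theorem, and proved a Weyl law. We give short, self-contained proofs of these results. For regularity, we rescale all sides of the configuration space conformally and reflect the solution with a matrix. The proof uses no difference quotients and no boundary or corner regularity theory. It also removes a block-structure hypothesis and lowers the required smoothness from $C^3$ to $C^2$. The Weyl law follows from one trace inequality and a lattice-point count, with a remainder of optimal order.

## 1. The theorem and its history

### Setting

Let a compact metric graph have edge lengths $l_1,\dots,l_E$ and total length $\mathcal L$. The two-particle configuration space $D$ is the disjoint union of the rectangles $(0,l_e)\times(0,l_{e'})$. Sobolev spaces on $D$ are taken rectangle by rectangle. Norms and inner products are those of $L^2$.

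The rectangles have $m=4E^2$ sides in all. Let side $j$ have length $a_j$, initial point $p_j$, inward unit normal $\nu_j$, and unit tangent $\tau_j$ in the direction of increasing coordinate. Put

$$
\kappa_j(s,t)=p_j+a_j(s\nu_j+t\tau_j),\qquad T=\operatorname{diag}(\sqrt{a_1},\dots,\sqrt{a_m}).
$$

The boundary vectors, written $\Psi_{bv}$ and $\Psi'_{bv}$ in [1], are

$$
\gamma\Psi(t)=\big(\sqrt{a_j}\,\Psi(\kappa_j(0,t))\big)_{j=1}^m,\qquad
\gamma'\Psi(t)=\big(\sqrt{a_j}\,\partial_{\nu_j}\Psi(\kappa_j(0,t))\big)_{j=1}^m ,\qquad 0<t<1.
$$

Let $P,L:[0,1]\to\mathbb C^{m\times m}$ be bounded and measurable. Assume that $P(t)$ is an orthogonal projection and that $L=L^*=QLQ$, where $Q=1-P$. Define

$$
q(\Psi,\Phi)=\langle\nabla\Psi,\nabla\Phi\rangle-\langle L\gamma\Psi,\gamma\Phi\rangle
\quad\text{on}\quad V=\{\Psi\in H^1(D):P\gamma\Psi=0\},
$$

write $q[\Psi]=q(\Psi,\Psi)$, and set

$$
\mathcal D(P,L)=\{\Psi\in H^2(D):\ P\gamma\Psi=0,\ \ Q\gamma'\Psi+L\gamma\Psi=0\}.
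$$

Particle exchange is $(J\Psi)_{ee'}(x,y)=\Psi_{e'e}(y,x)$. The bosonic and fermionic spaces are $\mathcal H_\pm=\{\Psi\in L^2(D):J\Psi=\pm\Psi\}$. We list the vertical sides first, and then their images under exchange in the same order. Thus $J$ swaps the two halves of $\gamma\Psi$.

### Theorem

**(a) Construction.** The form $q$ is densely defined, closed and bounded below. Its self-adjoint operator $H$ acts as $-\Delta$ on each rectangle.

**(b) Weyl law.** $H$ has compact resolvent, and its eigenvalue counting function satisfies

$$
N(\lambda)=\frac{\mathcal L^2}{4\pi}\lambda+O(\sqrt\lambda)\qquad(\lambda\ge1).
$$

The implied constant depends only on the edge lengths and $\|L\|_\infty$.

**(c) Boundary conditions.** If $P\in C^1(0,1)$, then $\operatorname{dom}H\cap H^2(D)=\mathcal D(P,L)$.

**(d) Regularity.** Let $P\in C^2(0,1)$ and let $L$ be Lipschitz. Suppose that $P(t)$ is diagonal and $L(t)=0$ for $t$ near $0$ and near $1$. Then $\operatorname{dom}H\subset H^2(D)$, and hence $\operatorname{dom}H=\mathcal D(P,L)$.

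**(e) Identical particles.** If $P=\tilde P\oplus\tilde P$ and $L=\tilde L\oplus\tilde L$, then (a)–(d) hold for the restriction of $q$ to $V\cap\mathcal H_\pm$. In these statements $4\pi$ becomes $8\pi$, and $\mathcal D(P,L)$ becomes $\mathcal D(P,L)\cap\mathcal H_\pm$.

### Previous results

Apart from the improvements listed below, this theorem is due to Bolte and Kerner [1]. It contains their Theorems 3.1 and 3.11 (construction), 3.5, 3.14 and 4.1 (boundary conditions), 3.9 and 3.16 (regularity), and 5.2 (Weyl law).

The difficult part is (d). In [1] it requires $P=\tilde P\oplus\tilde P$ with $\tilde P\in C^3$, and the proof is written out for a single edge. That proof uses Nirenberg's difference quotients [9]. These violate the boundary condition when $P$ varies, so a corrector is built from Taylor expansions, extended into the rectangle, and estimated term by term. The corners are handled by citing regularity theory for nonsmooth domains. The sequel [2] relies on this proof, and the review [3] states the result under the same hypotheses.

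The Weyl law is proved in [1] without a remainder. The proof compares $H$ with Dirichlet and Robin operators, and uses the one-particle Weyl law and Karamata's Tauberian theorem.

Two related results treat different settings. Große and Nistor [7] prove regularity for systems with Dirichlet conditions on a subbundle and Robin conditions on its complement. They assume a smooth boundary and use a version of Nirenberg's method. Egger and Kerner [6] prove $H^2$-regularity for a scalar Lipschitz Robin condition on a quadrant. I know of no earlier proof of (d) other than the difference-quotient proof.

### What is new

The main contribution is the proof of (d) in Section 4. It rests on three observations.

1. Rescaling *both* variables near a side by its length preserves the Dirichlet integral. All sides then combine into one vector-valued Poisson equation, even when the edge lengths differ.
2. The Dirichlet part of the boundary condition says that the boundary value is fixed by an orthogonal reflection $R(t)$. We can therefore continue the solution across the boundary using $R(t)$.
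3. The Robin term creates a jump only across the reflecting line. The tangential derivative then satisfies an equation to which interior regularity applies.

The same argument works without the block structure and with only $C^2$ smoothness.

The proof of (b) is classical bracketing [5], arranged so that no Robin operator, one-particle spectral theory or Tauberian theorem is needed. It also gives the remainder, uniformly in $P$. The arguments for (a) and (c) are the standard ones, as in [1, 8], and are included for completeness. Even and odd reflection is classical, and describing mixed boundary conditions by an involution is familiar from Branson and Gilkey [4].

We use only the following background: the representation theorem and variational principle for closed forms, elementary Fourier analysis, traces and Green's formula on a rectangle, and the fact that $H^1$ functions with equal traces on a common side glue to an $H^1$ function.

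## 2. The form and its spectrum

### Proof of (a)

For $u\in H^1(0,l)$,

$$
|u(0)|^2+|u(l)|^2=\int_0^l\Big(\big(\tfrac{2x}{l}-1\big)|u|^2\Big)'dx\le \tfrac2l\|u\|^2+2\|u\|\|u'\|.
$$

Integrate this over the horizontal and vertical segments of each rectangle. Since $\|\gamma\Psi\|=\|\Psi\|_{L^2(\partial D)}$, we find that $\gamma$ is bounded on $H^1(D)$ and that

$$
\big|q[\Psi]-\|\nabla\Psi\|^2\big|\le c\,\|\Psi\|\big(\|\Psi\|+\|\nabla\Psi\|\big). \tag{1}
$$

Here $c$ depends only on the edge lengths and $\|L\|_\infty$.

The right side of (1) is at most $\frac12\|\nabla\Psi\|^2+(c+\frac12c^2)\|\Psi\|^2$. So $q$ is bounded below, and its form norm is equivalent to the $H^1$ norm. The space $V$ is closed in $H^1(D)$ and contains $C_c^\infty(D)$, so $q$ is closed and densely defined.

By the representation theorem, $\Psi\in\operatorname{dom}H$ and $H\Psi=F$ mean that $\Psi\in V$, $F\in L^2(D)$, and

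$$
q(\Psi,\Phi)=\langle F,\Phi\rangle\qquad\text{for all }\Phi\in V. \tag{2}
$$

Taking $\Phi\in C_c^\infty(D)$ gives $F=-\Delta\Psi$. ∎

### Proof of (b)

For $\alpha=(e,n)$ with $n\in\{0,1,2,\dots\}$, put $\omega_\alpha=\pi n/l_e$. Given also $\beta=(e',n')$, let $C_{\alpha\beta}$ be the normalised function $\cos(\omega_\alpha x)\cos(\omega_\beta y)$ on the rectangle $(e,e')$, extended by zero. These functions form an orthonormal basis of $L^2(D)$. When $\omega_\alpha\omega_\beta\ne0$, define $S_{\alpha\beta}$ in the same way with sines.

For $k\ge1$, let $M(k)$ count the pairs $(\alpha,\beta)$ with $\omega_\alpha^2+\omega_\beta^2\le k^2$. For each $(e,e')$ this counts the points in a quarter disc of a lattice with cell area $\pi^2/(l_el_{e'})$. Comparing areas gives

$$
M(k)=\frac{\mathcal L^2}{4\pi}k^2+O(k). \tag{3}
$$

Only $O(k)$ of these pairs have $\omega_\alpha\omega_\beta=0$ or $\alpha=\beta$.

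Let $N(k^2)$ be the dimension of the spectral subspace of $H$ for $(-\infty,k^2]$. By the variational principle, it is the largest dimension of a subspace $W\subset V$ on which $q[\Psi]\le k^2\|\Psi\|^2$.

*Lower bound.* The $S_{\alpha\beta}$ with $\omega_\alpha^2+\omega_\beta^2\le k^2$ vanish on $\partial D$ and span such a subspace. Hence $N(k^2)\ge M(k)-O(k)$.

*Upper bound.* Let $W$ be any such subspace, and let $\Psi\in W$ be a unit vector. By (1), the number $r=\|\nabla\Psi\|$ satisfies $r(r-c)\le k^2+c$. Therefore $r\le K:=k+c+1$.

The identity $\int_0^{l_e}u'\sin(\omega_\alpha x)\,dx=-\omega_\alpha\int_0^{l_e}u\cos(\omega_\alpha x)\,dx$ and Bessel's inequality, applied in each variable, give

$$
\sum_{\alpha,\beta}(\omega_\alpha^2+\omega_\beta^2)\,|\langle C_{\alpha\beta},\Psi\rangle|^2\le\|\nabla\Psi\|^2\le K^2 .
$$

So the $M(K)$ coefficients $\langle C_{\alpha\beta},\Psi\rangle$ with $\omega_\alpha^2+\omega_\beta^2\le K^2$ cannot all vanish. They therefore define an injective linear map on $W$, and $\dim W\le M(K)$.

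We have shown that

$$
M(k)-O(k)\le N(k^2)\le M(k+c+1). \tag{4}
$$

In particular $N$ is finite everywhere, so $H$ has compact resolvent. The asymptotic formula follows from (3). ∎

## 3. The boundary conditions

Put $\rho=\min_e l_e/\max_e l_e$ and

$$
\Omega=(-\rho,\rho)\times(0,1),\qquad \Omega_+=(0,\rho)\times(0,1).
$$

Each $\kappa_j$ maps $\Omega_+$ onto a strip along side $j$, inside the corresponding rectangle. For $v\in C^1_c(\Omega;\mathbb C^m)$ define

$$
\Phi_v=\sum_{j=1}^m (v_j|_{\Omega_+})\circ\kappa_j^{-1},
$$

where each term is extended by zero to $D$. The strips are allowed to overlap. The $j$th term lies in $H^1(D)$ and vanishes on every side except side $j$. Hence

$$
\gamma\Phi_v=T\,v(0,\cdot). \tag{5}
$$

### Proof of (c)

For $\Psi\in V\cap H^2(D)$ and $\Phi\in V$, Green's formula and $\gamma\Phi=Q\gamma\Phi$ give

$$
q(\Psi,\Phi)=\langle-\Delta\Psi,\Phi\rangle-\langle b,\gamma\Phi\rangle,\qquad b=Q\gamma'\Psi+L\gamma\Psi .
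$$

If $b=0$, then $\Psi\in\operatorname{dom}H$ by (2).

Conversely, let $\Psi\in\operatorname{dom}H\cap H^2(D)$. Then $\langle b,\gamma\Phi\rangle=0$ for all $\Phi\in V$. Take $\xi\in C_c^\infty((0,1);\mathbb C^m)$ and $\theta\in C_c^\infty(-\rho,\rho)$ with $\theta(0)=1$, and put $v=\theta(s)T^{-1}Q(t)\xi(t)$. By (5), $\gamma\Phi_v=Q\xi$, so $\Phi_v\in V$. Since $Qb=b$, we obtain $\langle b,\xi\rangle=0$ for all $\xi$. Thus $b=0$. ∎

## 4. Regularity by reflection

The only elliptic fact we need is the following standard interior statement.

**Lemma.** *Let $O\subset\mathbb R^2$ be open. If $u\in L^2(O)$ and $\Delta u=\operatorname{div}X$ with $X\in L^2(O)^2$, then $u\in H^1_{\rm loc}(O)$. In particular, if $U\in H^1(O)$ and $\Delta U\in L^2(O)$, then $U\in H^2_{\rm loc}(O)$.*

*Proof.* For $\chi\in C_c^\infty(O)$,

$$
\Delta(\chi u)=\operatorname{div}(\chi X+2u\nabla\chi)-X\cdot\nabla\chi-u\Delta\chi .
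$$

So $(1-\Delta)(\chi u)=h_0+\partial_1h_1+\partial_2h_2$ with $h_i\in L^2(\mathbb R^2)$. Taking Fourier transforms gives $(1+|\xi|^2)^{1/2}|\widehat{\chi u}|\le\sum_i|\hat h_i|$, and hence $\chi u\in H^1$. For the second claim, take $u=\partial_iU$. ∎

### Proof of (d)

Let $\Psi\in\operatorname{dom}H$ and $F=H\Psi$. By compactness, it suffices to show that $\Psi$ is $H^2$ near each point of each closed rectangle. At interior points this is the Lemma.

A continuous family of diagonal projections is locally constant. So $P$ is constant near $0$ and near $1$, and in particular $P\in C^2[0,1]$.

**Step 1. Combine the sides into one equation.** On $\Omega_+$ define the $\mathbb C^m$-valued functions

$$
w=(\Psi\circ\kappa_j)_j,\qquad f=(a_j^2\,F\circ\kappa_j)_j,\qquad g=TL(t)Tw .
$$

Then $w\in H^1$ and $-\Delta w=f\in L^2$. Also $g\in H^1$, because $L$ is Lipschitz. The condition $P\gamma\Psi=0$ says that

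$$
w(0,t)\in Y(t):=\ker\big(P(t)T\big)\quad\text{for almost every }t.
$$

Let $v\in C_c^1(\Omega;\mathbb C^m)$ satisfy $v(0,t)\in Y(t)$ for all $t$. Then $\Phi_v\in V$ by (5). Each $\kappa_j$ is a similarity of the plane, so a change of variables in each term of $\Phi_v$ gives

$$
\langle\nabla\Psi,\nabla\Phi_v\rangle=\langle\nabla w,\nabla v\rangle_{\Omega_+},\qquad
\langle F,\Phi_v\rangle=\langle f,v\rangle_{\Omega_+}.
$$

The fundamental theorem of calculus in $s$ gives

$$
\langle L\gamma\Psi,\gamma\Phi_v\rangle=\langle g(0,\cdot),v(0,\cdot)\rangle
=-\langle g_s,v\rangle_{\Omega_+}-\langle g,v_s\rangle_{\Omega_+}.
$$

Thus (2) becomes

$$
\langle\nabla w,\nabla v\rangle_{\Omega_+}=\langle f-g_s,v\rangle_{\Omega_+}-\langle g,v_s\rangle_{\Omega_+}. \tag{6}
$$

**Step 2. Reflect.** Let $R(t)$ be the Hermitian matrix equal to $1$ on $Y(t)$ and to $-1$ on $Y(t)^\perp=\operatorname{ran}(TP(t))$. Explicitly,

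$$
R=1-2\,TP\,(PT^2P+Q)^{-1}PT .
$$

Indeed, $PT^2P+Q$ is positive definite, and the right side fixes $Y$ and sends $TP\xi$ to $-TP\xi$. The formula shows that $R\in C^2[0,1]$.

Extend any $\mathbb C^m$-valued function $h$ on $\Omega_+$ to functions $h^+$ and $h^-$ on $\Omega$ by

$$
h^\pm(-s,t)=\pm R(t)h(s,t)\qquad(s>0).
$$

Since $Rw=w$ on $s=0$, the function $U=w^+$ lies in $H^1(\Omega)$.

Let $\phi\in C_c^\infty(\Omega;\mathbb C^m)$, and put

$$
\check\phi(s,t)=\phi(-s,t),\qquad v=\phi+R\check\phi .
$$

Then $v(0,t)=(1+R(t))\phi(0,t)\in Y(t)$, so (6) applies. Substituting $s\mapsto-s$ in the terms on its right side that contain $\check\phi$, we get

$$
\langle\nabla w,\nabla v\rangle_{\Omega_+}=\langle(f-g_s)^+,\phi\rangle_\Omega-\langle g^-,\phi_s\rangle_\Omega .
$$

Since $R$ is Hermitian and depends only on $t$, the product rule and an integration by parts in $t$ give

$$
\begin{aligned}
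\langle\nabla U,\nabla\phi\rangle_\Omega-\langle\nabla w,\nabla v\rangle_{\Omega_+}
&=\langle\nabla(Rw),\nabla\check\phi\rangle_{\Omega_+}-\langle\nabla w,\nabla(R\check\phi)\rangle_{\Omega_+}\\
&=\langle R'w,\check\phi_t\rangle_{\Omega_+}-\langle R'w_t,\check\phi\rangle_{\Omega_+}\\
&=-\langle R''w+2R'w_t,\check\phi\rangle_{\Omega_+}.
\end{aligned}
$$

The function $R''w+2R'w_t$ is in $L^2$. Adding the last two displays therefore shows that, in distributions on $\Omega$,

$$
-\Delta U=F_1+\partial_s(g^-)\qquad\text{for some }F_1\in L^2(\Omega). \tag{7}
$$

**Step 3. Differentiate along the side.** The function $g^-$ is $H^1$ on each half of $\Omega$. It may jump across $s=0$, but $\partial_t$ is tangent to that line, so $\partial_t(g^-)\in L^2(\Omega)$. Differentiating (7) in $t$ gives

$$
-\Delta U_t=\partial_tF_1+\partial_s\big(\partial_t(g^-)\big).
$$

By the Lemma, applied to each component, $U_t\in H^1_{\rm loc}(\Omega)$.

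Hence $w_{st}$ and $w_{tt}$ are square integrable on $\Omega_+\cap B$ for every compact $B\subset\Omega$. So is $w_{ss}=-f-w_{tt}$. Thus $\Psi$ is $H^2$ near every boundary point that is not a corner.

**Step 4. The corners.** Choose Cartesian coordinates in which the rectangle near a given corner is $(0,\varepsilon)^2$. Take $\varepsilon$ so small that, along each of the two adjacent boundary segments, $P$ is constant and diagonal and $L=0$.

Assign signs $\sigma_1$ and $\sigma_2$ to the segments $x=0$ and $y=0$. The sign is $-1$ if the corresponding diagonal entry of $P$ is $1$, and $+1$ otherwise. Extend $\Psi$ and $F$ to functions $\tilde\Psi$ and $\tilde F$ on $O=(-\varepsilon,\varepsilon)^2$ with parity $\sigma_1$ in $x$ and parity $\sigma_2$ in $y$. Since $\Psi$ vanishes on each segment of sign $-1$, we have $\tilde\Psi\in H^1(O)$.

For $\phi\in C_c^\infty(O)$, put

$$
\Phi(x,y)=\phi(x,y)+\sigma_1\phi(-x,y)+\sigma_2\phi(x,-y)+\sigma_1\sigma_2\phi(-x,-y)
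$$

on $(0,\varepsilon)^2$, and extend it by zero to $D$. This function vanishes on each segment of sign $-1$, so $\Phi\in V$. Moreover $L\gamma\Phi=0$. By (2),

$$
\langle\nabla\tilde\Psi,\nabla\phi\rangle_O=q(\Psi,\Phi)=\langle F,\Phi\rangle=\langle\tilde F,\phi\rangle_O .
$$

So $-\Delta\tilde\Psi=\tilde F\in L^2(O)$, and the Lemma gives $\tilde\Psi\in H^2_{\rm loc}(O)$.

This proves $\operatorname{dom}H\subset H^2(D)$. Part (c) now gives $\operatorname{dom}H=\mathcal D(P,L)$. ∎

## 5. Identical particles

### Proof of (e)

Under the block hypothesis, the unitary involution $J$ preserves $V$ and $q$. So $q$ is the orthogonal sum of its restrictions to $V\cap\mathcal H_+$ and $V\cap\mathcal H_-$. Correspondingly $H=H_+\oplus H_-$, with $\operatorname{dom}H_\pm=\operatorname{dom}H\cap\mathcal H_\pm$. Parts (a), (c) and (d) follow by restriction.

For (b), repeat the proof of (4) inside $\mathcal H_\pm$. In the lower bound, use the functions $S_{\alpha\beta}\pm S_{\beta\alpha}$, one for each unordered pair with $\alpha\ne\beta$. In the upper bound, one coefficient per unordered pair suffices, because $\langle C_{\beta\alpha},\Psi\rangle=\pm\langle C_{\alpha\beta},\Psi\rangle$ for $\Psi\in\mathcal H_\pm$. Since only $O(k)$ pairs have $\alpha=\beta$,

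$$
\tfrac12M(k)-O(k)\le N_\pm(k^2)\le\tfrac12M(k+c+1)+O(k).
$$

By (3), $N_\pm(\lambda)=\frac{\mathcal L^2}{8\pi}\lambda+O(\sqrt\lambda)$. ∎

**Remark.** The order of the remainder in (b) cannot be improved in general. The Neumann ($P=L=0$) and Dirichlet ($P=1$) counting functions differ by the number of pairs with $\omega_\alpha\omega_\beta=0$ and $\omega_\alpha^2+\omega_\beta^2\le\lambda$. This number is of order $\sqrt\lambda$.
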